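\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}

\title[Weak Type Estimates by Convexity]{Weighted Weak Type Estimates for Square Functions by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the intrinsic square function maps $L^p(w)$ to $L^{p,\infty}(w)$ with norm at most a multiple of $[w]_{A_p}^{\max\{1/2,1/p\}}$ for $1<p<\infty$, $p\neq2$, and of $[w]_{A_2}^{1/2}(1+\log [w]_{A_2})^{1/2}$ for $p=2$. This contains the theorem of Lacey and Scurry. One argument, built on H\"older's inequality and a telescoping sum, serves for every $p$. It uses no sparse domination, no $A_\infty$ property and no extrapolation.
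\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the weak-type $A_p$ bounds for square functions. As in Lacey--Scurry \cite{LS}, the operator is the intrinsic square function of Wilson \cite{W}.

\begin{definition}
For $0<\alpha\le1$, the class $C_\alpha$ consists of the functions $\gamma$ on $\mathbb R^n$ that vanish off the unit ball, have integral zero, and satisfy $|\gamma(x)-\gamma(y)|\le|x-y|^\alpha$. With $\gamma_t(x)=t^{-n}\gamma(x/t)$ and $f$ locally integrable, put
\[
A_\alpha f(y,t)=\sup_{\gamma\in C_\alpha}|f*\gamma_t(y)|,
\qquad
G_\alpha f(x)^2=\iint_{|x-y|<t}A_\alpha f(y,t)^2\,\frac{dy\,dt}{t^{n+1}} .
\]
\end{definition}

We write $\avg f_Q$ for the Lebesgue average of $f$ over a cube $Q$, and $\ell(Q)$ for the side length of $Q$.

\begin{definition}
Let $1<p<\infty$, let $w$ be positive almost everywhere, and put $\sigma=w^{-1/(p-1)}$. Then $w\in A_p$ means that
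\[
[w]_{A_p}:=\sup_Q\,\avg w_Q\avg\sigma_Q^{p-1}<\infty ,
\]
where $Q$ runs over all cubes.
\end{definition}

Here is the result to be proved. Implied constants depend only on $n$, $p$ and $\alpha$.

\begin{theorem}\label{t:main}
Let $1<p<\infty$, $0<\alpha\le 1$ and $w\in A_p$. Then
\begin{gather*}
\|G_\alpha f\|_{L^{p,\infty}(w)}\lesssim C_p(w)\|f\|_{L^p(w)},\\
\textup{where}\quad
C_p(w):=\begin{cases}
[w]_{A_p}^{1/p}, & 1<p<2,\\[2pt]
[w]_{A_2}^{1/2}(1+\log[w]_{A_2})^{1/2}, & p=2,\\[2pt]
[w]_{A_p}^{1/2}, & 2<p<\infty.
\end{cases}
\end{gather*}
\end{theorem}

The estimates are known, and our contribution is the proof. The main theorem of \cite{LS} is the range $1<p<3$, with the larger constant $[w]_{A_p}^{1/2}(1+\log[w]_{A_p})$ when $p\ge2$. Domingo-Salazar--Lacey--Rey \cite{DLR} reduced the logarithm to its square root, and Hyt\"onen--Li \cite{HL} removed it for $p>2$. Both papers also give mixed $A_p$--$A_\infty$ bounds, which we do not pursue. At $p=2$, Os\k{e}kowski \cite{O2} has shown that the remaining logarithm is necessary for the dyadic square function. The powers of $[w]_{A_p}$ cannot be lowered; see \cite{LS,HL} and \S\ref{s:ex}.

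The earlier proofs begin by dominating $G_\alpha$ by sparse operators. This step rests on the $L^2$ and weak $L^1$ theory of $G_\alpha$ and on a stopping time construction \cite{L,ZK}. The sparse cubes are then sorted by the size of $\avg f_Q$, and for $p\ge2$ the cubes with small averages need an argument of their own. That argument is an $A_\infty$ or reverse H\"older estimate in \cite{LS,DLR}, where extrapolation is used as well, and a weighted counting estimate in the recent work of Gon\c{c}alves--Lorist \cite{GL}. For $p>2$, the proof in \cite{HL} goes instead through a two-weight testing theorem.

All of these steps can be dropped, because of two observations. First, H\"older's inequality says that $|Q|\avg f_Q^p\avg\sigma_Q^{1-p}$ increases when $Q$ is subdivided. If $\avg f_Q$ is replaced by a suitable convex function $U(\avg f_Q)$, the increase pays for the term of the square function attached to $Q$, and the sum over cubes telescopes. Second, square functions do not see constants, so we may take $U(s)\simeq s+\epsilon$, after which there are no small averages. The cost is $\epsilon^p$ times the measure of a level set of the square function, and this can be absorbed.

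The telescoping is an instance of the Bellman function method \cite{NTV}. That method was applied to strong-type weighted bounds for square functions in \cite{HTV,BO}, and to weak-type bounds for continuous-path martingales by Os\k{e}kowski \cite{O1}. The absorption follows the good-$\lambda$ scheme of Burkholder--Gundy \cite{BG}. Discarding the cubes with large averages is as in \cite{LS}. The shifted grids and the martingale expansion of a test function are standard devices.

\section{Proof of Theorem \ref{t:main}}

Since $G_\alpha$ is sublinear, we may take $0\le f\in L^p(w)$. The weight enters only through the two inequalities
\begin{equation}\label{e:H}
\frac{w(Q)}{[w]_{A_p}}\le |Q|\avg\sigma_Q^{1-p},
\qquad
|Q|\avg u_Q^p\avg\sigma_Q^{1-p}\le\int_Qu^pw\qquad(u\ge0).
\end{equation}
The first is the $A_p$ condition, and the second is H\"older's inequality.

Let $\D_j(Q)$ be the partition of a cube $Q$ into $2^{jn}$ equal cubes. Let $E_jf$ be the function on $Q$ that equals $\avg f_P$ on each $P\in\D_j(Q)$. Define
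\[
\Delta_j(Q)=\bigl\langle\,|E_jf-\avg f_Q|\,\bigr\rangle_Q,
\qquad
a_Q^2=\sum_{j\ge1}2^{-j\alpha}\Delta_j(Q)^2 ,
\]
and note that $a_Q\lesssim\avg f_Q<\infty$. For a collection $\F$ of cubes, set
\[
(S_\F f)^2=\sum_{Q\in\F}a_Q^2\one_Q .
\]

We first pass from $G_\alpha$ to these operators. Consider the $2^n$ dyadic grids
\[
\D^\tau=\bigl\{2^k\bigl([0,1)^n+m+(-1)^k\tau\bigr):k\in\mathbb Z,\ m\in\mathbb Z^n\bigr\},
\qquad \tau\in\{0,\tfrac13\}^n .
\]
The closed ball with center $y$ and radius $t$ lies in a cube $Q$ of one of these grids with $6t<\ell(Q)\le12t$. Indeed, in each coordinate the endpoints of scale $2^k$ for the two shifts are at least $2^k/3$ apart, so an interval of length $2t<2^k/3$ contains at most one of them.

For $\gamma\in C_\alpha$, the function $\varphi=\gamma_t(y-\cdot)$ is supported in this $Q$. It satisfies $E_0\varphi=0$, and $|\varphi-E_j\varphi|\lesssim2^{-j\alpha}|Q|^{-1}$ on $Q$. So $\varphi$ is the uniformly convergent sum of the differences $E_j\varphi-E_{j-1}\varphi$, $j\geq1$. The $j$th difference has mean zero and is constant on the cubes of $\D_j(Q)$. Hence
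\begin{align*}
|f*\gamma_t(y)|
&=\Bigl|\sum_{j\ge1}\int_Q(E_jf-\avg f_Q)(E_j\varphi-E_{j-1}\varphi)\Bigr|\\
&\lesssim\sum_{j\ge1}2^{-j\alpha}\Delta_j(Q)\lesssim a_Q ,
\end{align*}
by Cauchy--Schwarz in the last step. If $|x-y|<t$, then $x\in Q$. Moreover $(y,t)$ belongs to $Q\times[\ell(Q)/12,\ell(Q)/6)$, a set whose $dy\,dt/t^{n+1}$ measure depends only on $n$. Integrating over the cone gives
\[
(G_\alpha f)^2\lesssim\sum_\tau(S_{\D^\tau}f)^2 .
\]
By monotone convergence, Theorem \ref{t:main} is now a consequence of the following.

\begin{theorem}\label{t:dyadic}
If $\F$ is a finite subset of a dyadic grid, then
\[
\|S_\F f\|_{L^{p,\infty}(w)}\lesssim C_p(w)\|f\|_{L^p(w)} .
\]
\end{theorem}

The proof has one lemma.

\begin{lemma}\label{l:main}
Let $\epsilon>0$ and $K=\int_0^1(r+\epsilon)^{1-p}\,dr$. For every cube $R$,
\[
\sum_{Q\subset R\,:\,\avg f_Q\le1}a_Q^2\,w(Q)\lesssim K[w]_{A_p}\int_R(f+\epsilon)^pw ,
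\]
where $Q$ runs over the dyadic subcubes of $R$.
\end{lemma}

\begin{proof}
The function $h(r)=K^{-1}(r+\epsilon)^{1-p}\one_{[0,1]}(r)$ is nonincreasing on $[0,\infty)$ and has integral one. Put
\[
U(s)=\epsilon+s+\int_0^s(s-r)h(r)\,dr,
\qquad
B(Q)=|Q|\,U(\avg f_Q)^p\avg\sigma_Q^{1-p}.
\]
Then $U$ is convex, $U''=h$ almost everywhere, and $s+\epsilon\le U(s)\le2(s+\epsilon)$. We claim that, for every cube $Q$ and every $j\ge1$,
\begin{equation}\label{e:gain}
\one_{\{\avg f_Q\le1\}}\,\Delta_j(Q)^2\,w(Q)\le8K[w]_{A_p}\Bigl(\sum_{P\in\D_j(Q)}B(P)-B(Q)\Bigr).
\end{equation}

Write $m=\avg f_Q$ and $g=E_jf\geq0$. As $h$ is nonnegative and nonincreasing, Taylor's formula gives
\[
U(g)\ge U(m)+U'(m)(g-m)+\tfrac12h(m)(m-g)_+^2 .
\]
Since $g-m$ has mean zero on $Q$, we have $\avg{(m-g)_+}_Q=\frac12\Delta_j(Q)$. Averaging and using Cauchy--Schwarz,
\[
\avg{U(g)}_Q\ge U(m)+\tfrac18h(m)\Delta_j(Q)^2 .
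\]
Now apply H\"older's inequality in the form $\sum x_P^py_P^{1-p}\ge(\sum x_P)^p(\sum y_P)^{1-p}$, with $x_P=|P|U(\avg f_P)$ and $y_P=\sigma(P)$, followed by $(a+b)^p\ge a^p+a^{p-1}b$. This yields
\begin{align*}
\sum_{P\in\D_j(Q)}B(P)
&\ge|Q|\avg{U(g)}_Q^p\avg\sigma_Q^{1-p}\\
&\ge B(Q)+\tfrac18\,U(m)^{p-1}h(m)\,\Delta_j(Q)^2\,|Q|\avg\sigma_Q^{1-p}.
\end{align*}
Since $U(m)^{p-1}h(m)\ge K^{-1}\one_{\{m\le1\}}$, the first inequality in \eqref{e:H} gives \eqref{e:gain}.

Let $b_k=\sum_{Q\in\D_k(R)}B(Q)$. The second inequality in \eqref{e:H}, with $u=f+\epsilon$, shows that $0\le b_k\le2^p\int_R(f+\epsilon)^pw$. Sum \eqref{e:gain} over $Q\in\D_k(R)$ and $0\le k\le L$. The right side telescopes, since
\[
\sum_{k=0}^L(b_{k+j}-b_k)\le b_{L+1}+\dots+b_{L+j}\le j\,2^p\int_R(f+\epsilon)^pw .
\]
Let $L\to\infty$, multiply by $2^{-j\alpha}$, and sum over $j$.
\end{proof}

We now prove Theorem \ref{t:dyadic}. Fix $0<\epsilon\le1$, so that $K\ge2^{1-p}$, and put $\Omega=\{S_\F f>1\}$. Divide $\F$ into three parts.

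Let $\F_1$ consist of the cubes not contained in $\Omega$. Then $S_{\F_1}f\le1$ everywhere. For if $x$ lies in some cube of $\F_1$, the smallest such cube contains a point $z\notin\Omega$, and $S_{\F_1}f(x)\le S_\F f(z)\le1$.

Let $\F_2$ consist of the remaining cubes with $\avg f_Q>1$. By \eqref{e:H}, each of them satisfies $w(Q)\le[w]_{A_p}\int_Qf^pw$. Summing over the maximal ones, their union has $w$-measure at most $[w]_{A_p}\|f\|_{L^p(w)}^p$.

The rest, $\F_3$, consists of cubes $Q\subset\Omega$ with $\avg f_Q\le1$. Its maximal cubes are disjoint subsets of $\Omega$. Applying Lemma \ref{l:main} to each of them,
\[
\int(S_{\F_3}f)^2w\lesssim K[w]_{A_p}\int_\Omega(f+\epsilon)^pw
\lesssim K[w]_{A_p}\bigl(\|f\|_{L^p(w)}^p+\epsilon^pw(\Omega)\bigr).
\]

A point where $S_\F f>2$ either lies in a cube of $\F_2$ or has $S_{\F_3}f>1$. By Chebyshev's inequality,
\[
w\{S_\F f>2\}\lesssim K[w]_{A_p}\bigl(\|f\|_{L^p(w)}^p+\epsilon^pw\{S_\F f>1\}\bigr).
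\]
Apply this to $f/\lambda$, multiply by $(2\lambda)^p$, and take the supremum over $\lambda>0$. For $X=\|S_\F f\|_{L^{p,\infty}(w)}^p$ we obtain
\[
X\le C_0K[w]_{A_p}\bigl(\|f\|_{L^p(w)}^p+\epsilon^pX\bigr),
\qquad C_0=C_0(n,p,\alpha).
\]
Here $X<\infty$ because $\F$ is finite. Therefore
\begin{equation}\label{e:final}
X\le2C_0K[w]_{A_p}\|f\|_{L^p(w)}^p
\qquad\text{whenever}\qquad
C_0K[w]_{A_p}\epsilon^p\le\tfrac12 .
\end{equation}
It remains to choose $\epsilon$ and evaluate $K$. Recall that $[w]_{A_p}\ge1$. Below, $0<c\le1$ is a small constant depending on $C_0$ and $p$.

\subsection{The case of $1<p\le2$}
Since $K\epsilon^p\le\epsilon$, the choice $\epsilon=c/[w]_{A_p}$ is allowed in \eqref{e:final}. If $p<2$, then $K\le(2-p)^{-1}$. If $p=2$, then $K=\log(1+1/\epsilon)\lesssim1+\log[w]_{A_2}$. In both cases $K[w]_{A_p}\lesssim C_p(w)^p$.

\subsection{The case of $p>2$}
Now $K\le\epsilon^{2-p}/(p-2)$, so the choice $\epsilon=c[w]_{A_p}^{-1/2}$ is allowed. It gives $K[w]_{A_p}\lesssim[w]_{A_p}^{p/2}=C_p(w)^p$. This proves Theorem \ref{t:dyadic}, and with it Theorem \ref{t:main}. \qed

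\begin{remark}
On $Q$ we have $|E_1f-\avg f_Q|\le2^n\Delta_1(Q)\lesssim a_Q$. So Theorem \ref{t:dyadic} also gives the same bounds for the dyadic martingale square function.
\end{remark}

\section{Examples}\label{s:ex}

This section is not needed for Theorem \ref{t:main}. It checks that both powers of $[w]_{A_p}$ are attained. We use the power weights of \cite{LS}, but test the inequality itself rather than its dual.

Let $n=1$ and $w(x)=|x|^{\delta-1}$ with $0<\delta<1$, so that $[w]_{A_p}\simeq\delta^{-1}$. For an integer $1\le N\le\delta^{-1}$, let $f$ be the indicator of the union of the intervals $[r,2r]$, where $r=4^{-k}$ and $0\le k<N$. Each interval has $w$-measure at most one, so $\|f\|_{L^p(w)}^p\le N$.

Fix a smooth odd function $\eta$, supported in $\{1\le|z|\le2\}$, with $\int_1^2\eta=1$. For $r$ as above, $|y|<r$ and $4r<t<5r$, the function $\gamma(u)=c\,\eta((y-tu)/r)$ belongs to $C_\alpha$ if $c$ is a small constant, and $f*\gamma_t(y)=cr/t\ge c/5$. These $N$ regions of pairs $(y,t)$ are disjoint, and each has $dy\,dt/t^2$ measure $1/10$. All of them lie in the cone over any $x$ with $|x|<4^{-N}$. Thus $G_\alpha f\gtrsim N^{1/2}$ on $(-4^{-N},4^{-N})$, an interval of $w$-measure at least $(2\delta)^{-1}$. It follows that
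\[
\|G_\alpha\|_{L^p(w)\to L^{p,\infty}(w)}\gtrsim N^{\frac12-\frac1p}\,\delta^{-\frac1p}.
\]
Taking $N=1$ gives the lower bound $[w]_{A_p}^{1/p}$, and taking $N=\lfloor\delta^{-1}\rfloor$ gives $[w]_{A_p}^{1/2}$.

\begin{thebibliography}{99}

\bibitem{BO} R.~Ba\~nuelos and A.~Os\k{e}kowski, \emph{Weighted $L^2$ inequalities for square functions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2391--2422.

\bibitem{BG} D.~L.~Burkholder and R.~F.~Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970), 249--304.

\bibitem{DLR} C.~Domingo-Salazar, M.~Lacey and G.~Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.

\bibitem{GL} F.~Gon\c{c}alves and E.~Lorist, \emph{Sharp mixed $A_p$--$A_\infty$ estimates for sparse operators on filtered and nonhomogeneous measure spaces}, arXiv:2609.20531.

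\bibitem{HTV} S.~Hukovic, S.~Treil and A.~Volberg, \emph{The Bellman functions and sharp weighted inequalities for square functions}, Oper. Theory Adv. Appl. \textbf{113}, Birkh\"auser, 2000, 97--113.

\bibitem{HL} T.~Hyt\"onen and K.~Li, \emph{Weak and strong $A_p$-$A_\infty$ estimates for square functions and related operators}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2497--2507.

\bibitem{LS} M.~Lacey and J.~Scurry, \emph{Weighted weak type estimates for square functions}, arXiv:1211.4219.

\bibitem{L} A.~K.~Lerner, \emph{Sharp weighted norm inequalities for Littlewood--Paley operators and singular integrals}, Adv. Math. \textbf{226} (2011), 3912--3926.

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

\bibitem{O1} A.~Os\k{e}kowski, \emph{Weighted weak-type inequalities for square functions}, Math. Inequal. Appl. \textbf{23} (2020), 267--286.

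\bibitem{O2} A.~Os\k{e}kowski, \emph{On the weighted weak-type constant for the dyadic square function}, arXiv:2609.14430.

\bibitem{W} M.~Wilson, \emph{The intrinsic square function}, Rev. Mat. Iberoam. \textbf{23} (2007), 771--791.

\bibitem{ZK} P.~Zorin-Kranich, \emph{Intrinsic square functions with arbitrary aperture}, arXiv:1605.02936.

\end{thebibliography}

\end{document}
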